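# Entanglement growth after local quenches at finite central charge: Rényi entropy, negativity, and reflected entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the entanglement created by a local primary operator in $c>1$ conformal field theories with a twist gap, at finite $c$ and real Rényi index. In the light-cone regime and below a critical index, $\Delta S^{(n)}=\frac{c-1}{6n}\log\frac t\epsilon+\frac12\log\log\frac t\epsilon+\text{const}$, and we give the constant in closed form. Earlier results in this range replaced an unknown orbifold block by a Virasoro block. We avoid that replacement and find that it fails at finite $c$, even for the von Neumann entropy. We also derive an upper bound that needs neither a twist gap nor the light-cone limit. After the usual symmetric quench, the negativity between complementary regions grows no faster than $\frac{c-1}{4}\log\frac t\epsilon$, which excludes a previously proposed lower bound.

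## 1 Introduction

How much entanglement can one local operator create? In a rational conformal field theory (CFT), the answer is the logarithm of its quantum dimension, as if the operator emitted one pair of quasi-particles [2]. In a holographic CFT the entropy instead grows as $\frac c6\log\frac t\epsilon$ [3]. This contrast is one of the simplest ways to tell integrable from chaotic dynamics.

Kudler-Flam, Kusuki and Ryu [1] studied it at finite $c$ with three measures:

1. the **Rényi mutual information** $I^{(n)}=S^{(n)}(A)+S^{(n)}(B)-S^{(n)}(A\cup B)$;
2. the **logarithmic negativity** $\mathcal E=\log\|\rho_{AB}^{T_B}\|_1$;
3. the **Rényi reflected entropy** $S_R^{(n)}$, the entropy of $AA^*$ in the canonical purification of $\rho_{AB}$.

When the gaps between $A$ and $B$ close, the state is pure and

$$\Delta I^{(n)}=\Delta S_R^{(n)}=2\Delta S^{(n)}(A),\qquad \Delta\mathcal E=\Delta S^{(1/2)}(A),\tag{1.1}$$

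where $\Delta$ subtracts the vacuum value.

In [1], all three growth rates come from the Regge limit of one vacuum block of $Vir^n/\mathbb Z_n$. For integer $n\ge2$ its exponent is known [4,5,6]. A replica transition separates those values from $n=1$ and $n=1/2$. Below the transition, [1,5] estimated the exponent from an ordinary Virasoro block and left the finite-$c$ constant as an unknown monodromy coefficient. This gave a von Neumann slope $c/6$ at every $c$. In [1] it also gave a large-$c$ negativity slope $(5-\sqrt{10})\,c/6$, argued to be at least a lower bound.

We work instead with the spectrum of the density matrix. We use the known idea that the Cardy density of primaries acts as an area term [7], whose bulk counterpart is the decomposition into fixed-area states [8]. Lin [9] recently applied it to excited states at large $c$, assuming replica symmetry. Our new step is an operator identity that evaluates the decomposition at finite $c$.

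### 1.1 Summary of main results

Write $c=1+6Q^2$, $Q=b+1/b$ and $h_\alpha=\alpha(Q-\alpha)$. The operator $O$ has holomorphic weight $h=h_{\alpha_O}>0$, with $\alpha_O=Q/2+ik$ and $\mathrm{Re}\,\alpha_O\le Q/2$. We denote the double gamma function by $\Gamma_b$ and set $S_b(x)=\Gamma_b(x)/\Gamma_b(Q-x)$. A $\pm$ in an argument means a product over both signs.

We insert $O$ at the origin with smearing $\epsilon$, take $A=[u,v]$ with $0\le u<t<v$, and define

$$L=\log\frac{(t-u)(v-t)}{2\epsilon\,(v-u)}.$$

**Growth law.** In a unitary compact CFT with $c>1$ and a twist gap, in the light-cone regime of Section 2.2, we find as $L\to\infty$

$$\boxed{\;\Delta S^{(n)}=\frac{c-1}{6n}\,L+\frac12\log\frac L\pi+s_n+o(1),\qquad 0<n<n_*\;}\tag{1.2}$$

where

$$s_n=\log\frac{\Gamma_b(Q)}{\Gamma_b(2Q)}+\frac{n\log f(Q/n)-(Q^2+\frac12)\log n}{1-n},\qquad 
f(\mu)=\frac{\Gamma_b(\mu)^2\,\Gamma_b(\mu\pm2ik)}{\Gamma_b(Q)\,\Gamma_b(2\mu-Q)\,\Gamma_b(Q\pm2ik)}.\tag{1.3}$$

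The critical index is $n_*=2$ for $h\ge\frac{c-1}{32}$, and $n_*=(1-\frac{24h}{c-1})^{-1/2}$ otherwise. Since $n_*>1$, the formula always covers the von Neumann entropy and the negativity.

**Universal bound.** In any unitary compact CFT with $c>1$, the symmetric quench at the end of a half-line obeys

$$\Delta S^{(n)}\le\frac{c-1}{12}\Big(1+\frac1n\Big)\log\frac t\epsilon+O\Big(\log\log\frac t\epsilon\Big),\qquad 0<n\le1.\tag{1.4}$$

**Status of the derivation.** These are physics derivations rather than theorems. We use the fusion transformation and the OPE term by term under traces. We replace sums over heavy primaries by their universal asymptotic averages. We take the removal of the UV cutoff to commute with the small-$\epsilon$ expansion, and check this for the amplitude in (1.2). Continuation from integer replica number is used only to evaluate that amplitude, that is, the constant $s_n$.

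### 1.2 Organization

Section 2 sets up the density matrix. Section 3 derives (1.2) and Section 4 derives (1.4). Section 5 compares them with holography. The Appendix derives the limit of the fusion kernel that we need.

## 2 Review

### 2.1 The quench state as an operator

Let $H_\pm$ be the right- and left-moving Hamiltonians. We allow separate smearings,

$$|\Psi(t)\rangle\propto e^{-(\epsilon+it)H_+-(\bar\epsilon+it)H_-}\,O(0)|0\rangle .$$

The usual quench has $\bar\epsilon=\epsilon$. From now on $B$ is the complement of $A$.

The map $x\mapsto\log\frac{x-u}{v-x}$ turns the vacuum into a thermofield double of $A$ and $B$ at inverse temperature $2\pi$. We regulate by making each side a circle of circumference $W=2\log\frac{v-u}{a}$, with $a$ the cutoff [10]. Put $K=\frac{2\pi}W(L_0-\frac c{24})$, and likewise $\bar K$. Up to unitaries acting separately on $A$ and $B$, the state is the operator

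$$\Psi=e^{-\theta K-(\pi-\bar\theta)\bar K}\;O\;e^{-(\pi-\theta)K-\bar\theta\bar K},\qquad \rho_A\propto\Psi\Psi^\dagger.\tag{2.1}$$

The angles are the imaginary parts of the mapped insertion points:

$$\theta\simeq\frac{\epsilon\,(v-u)}{(t-u)(v-t)},\qquad \bar\theta\simeq\frac{\bar\epsilon\,(v-u)}{(t+u)(t+v)} .$$

Thus $2\theta=e^{-L}$, and we define $\bar L$ by $2\bar\theta=e^{-\bar L}$.

Let $\mathcal V_P$ be the Verma module of weight $Q^2/4+P^2$. As $W\to\infty$, traces are dominated by $P,\bar P\sim W$. There the density of primaries is $\rho_0(P)\rho_0(\bar P)$, and the mean square of the OPE coefficient $C_{iOj}$ is $C_0\bar C_0$ [11], where

$$\rho_0(P)=\sqrt2\,S_b(Q\pm2iP)\simeq\sqrt2\,e^{2\pi QP},\qquad 
C_0(P_1,P_2,P_3)=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\,\frac{\Gamma_b(\frac Q2\pm iP_1\pm iP_2\pm iP_3)}{\prod_j\Gamma_b(Q\pm2iP_j)}.\tag{2.2}$$

The product $\rho_0C_0$ is also the exact fusion kernel of the identity block [6,11].

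We use $P$ for momenta in $A$ and $R$ for momenta in $B$. Let $V_\alpha^{PR}:\mathcal V_R\to\mathcal V_P$ be the chiral vertex operator of weight $h_\alpha$, unit normalized on the plane and mapped to the cylinder. Define

$$v_{PR}=(2\sin\theta)^{h}\,e^{-\theta K}\,V_{\alpha_O}^{PR}\,e^{-(\pi-\theta)K}.$$

The prefactor divides out the two-point function of $O$.

### 2.2 Light-cone regime

The light-cone regime is the limit $\bar\theta\to0$, taken before $\theta\to0$. For the usual quench it describes an interval far from the source: $u\to\infty$ with $v-u$ and $t-u$ fixed. In any geometry it can also be reached by sending $\bar\epsilon/\epsilon\to0$.

In $\Psi\Psi^\dagger$, the antiholomorphic separation of $O$ and $O^\dagger$ is $2\bar\theta$. With a twist gap, only the holomorphic descendants of the identity survive in their OPE. This contribution is diagonal in the primaries $i$ of $A$. Applying the identity fusion kernel gives

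$$\rho_A\propto\bigoplus_i X_{P_i}\otimes e^{-2\pi\bar K},\qquad X_P=\int_0^\infty dR\,\rho_0(R)\,C_0(P,R,k)\,v_{PR}v_{PR}^\dagger .$$

Each $X_P$ is positive, so for every real $n>0$

$$e^{(1-n)\Delta S^{(n)}}=\lim_{W\to\infty}\frac{T_n}{Z_n},\qquad T_n=\int_0^\infty dP\,\rho_0(P)\,\mathrm{Tr}\,X_P^n.\tag{2.3}$$

Here $Z_n=\int dP\,\rho_0(P)\,\mathrm{Tr}_{\mathcal V_P}e^{-2\pi nK}\simeq e^{cW/24n}$. Our normalization gives $T_1/Z_1\to1$.

## 3 Chaotic conformal field theories

### Exchanging the two sides

In $X_P$ the two vertex operators are almost a full thermal circle apart, which makes the limit $\theta\to0$ hard. But only the spectrum of $X_P$ matters.

Let $\mathcal H=\int^\oplus dR\,\mathcal V_R$, and define $Y_P:\mathcal H\to\mathcal V_P$ by

$$Y_P\psi=\int dR\,\sqrt{\rho_0(R)\,C_0(P,R,k)}\;v_{PR}\,\psi_R .$$

Then $X_P=Y_PY_P^\dagger$ has the same nonzero spectrum as $Y_P^\dagger Y_P$. Set $\Pi(P)=\rho_0(P)\,Y_P^\dagger Y_P$. The Cardy form of $\rho_0$ gives

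$$T_n=\int dP\,\rho_0(P)^{1-n}\,\mathrm{Tr}\,\Pi(P)^n\simeq2^{\frac{1-n}2}\int dP\,\mathrm{Tr}\big[e^{-2\pi\gamma_nP}\,\Pi(P)\big]^n,\qquad \gamma_n=Q\Big(1-\frac1n\Big).\tag{3.1}$$

The kernel of $\Pi(P)$ contains $v_{PR}^\dagger v_{PR'}$, in which the vertex operators are only $2\theta$ apart. The Regge limit has become an OPE limit. We keep all terms with $R\ne R'$, so no replica symmetry is assumed.

### Laplace transform

Let $\alpha_*=\min(Q/2,\,2\,\mathrm{Re}\,\alpha_O)$. Our main identity is that, for $\mathrm{Re}\,\gamma<\alpha_*$,

$$\mathcal L(\gamma)\equiv\int_0^\infty dP\,e^{-2\pi\gamma P}\,\Pi(P)=e^{-Lh_\gamma}\,\mathcal G_\gamma+O\big(e^{-L(h_{\mathrm{Re}\,\gamma}+\eta)}\big)\tag{3.2}$$

for some $\eta>0$. The operator $\mathcal G_\gamma$ does not depend on $\theta$. With $\mu=Q-\gamma$ and $g=\sqrt2\,\Gamma_b(2Q)/\Gamma_b(Q)$, it is

$$\mathcal G_\gamma=g\,f(\mu)\,e^{-\pi K}\Phi_\mu e^{-\pi K},\qquad 
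(\Phi_\mu)_{RR'}=\frac{\Gamma_b(\mu\pm iR\pm iR')}{\Gamma_b(Q)\,\Gamma_b(2\mu)\,|\Gamma_b(2iR)\Gamma_b(2iR')|}\,V_\mu^{RR'}.\tag{3.3}$$

To derive this, first suppose $2\,\mathrm{Re}\,\alpha_O>Q/2$. The fusion transformation [12] reads

$$v_{PR}^\dagger v_{PR'}=\int_0^\infty dp\;\mathbb F_{pP}\,\mathcal B_\alpha,\qquad \mathcal B_\alpha=e^{-Lh_\alpha}\,e^{-\pi K}\big(V_\alpha^{RR'}+O(\theta)\big)e^{-\pi K},\tag{3.4}$$

with $\alpha=Q/2-ip$. The Appendix shows that at large $P$

$$\rho_0(P)\sqrt{C_0(P,R,k)\,C_0(P,R',k)}\;\mathbb F_{pP}=M_\alpha\,e^{2\pi\alpha P}(1+\dots)+(\alpha\to Q-\alpha).\tag{3.5}$$

The dots are powers of $e^{-2\pi bP}$ and $e^{-2\pi P/b}$, and $M_\alpha$ is given in (A.2).

For $\mathrm{Re}\,\gamma>Q/2$ we may do the $P$ integral first. The two terms of (3.5) combine into one integral over the whole line $\mathrm{Re}\,\alpha=Q/2$. The leading exponential contributes

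$$\sqrt{\rho_0(R)\rho_0(R')}\int\frac{d\alpha}{2\pi i}\,\frac{M_\alpha\,\mathcal B_\alpha}{\gamma-\alpha}.$$

The subleading exponentials give poles at $\alpha=\gamma+rb+s/b$, with integers $r,s\ge0$ not both zero.

At fixed $\theta$, the matrix elements of $\Pi(P)$ decay as a Gaussian in $P$. Indeed, the block behaves as $(16q)^{P^2}$ with elliptic nome $q<1$, while $C_0\sim16^{-P^2}$. So $\mathcal L(\gamma)$ is entire, and we can continue it to the left. Three kinds of terms result:

- The pole at $\alpha=\gamma$ crosses the contour and gives $\sqrt{\rho_0(R)\rho_0(R')}\,M_\gamma\mathcal B_\gamma$. By (A.2), its leading part is $e^{-Lh_\gamma}\mathcal G_\gamma$.
- The other poles that cross have $\mathrm{Re}\,\gamma<\mathrm{Re}\,\alpha<Q/2$. They are subleading, since $\mathrm{Re}\,h_\alpha\ge h_{\mathrm{Re}\,\alpha}>h_{\mathrm{Re}\,\gamma}$.
- The remaining integral is $O(e^{-LQ^2/4})$.

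If $2\alpha_O<Q/2$, then (3.4) also contains discrete terms starting at $\alpha=2\alpha_O$ [6]. They are $O(e^{-Lh_{2\alpha_O}})$, hence subleading for $\mathrm{Re}\,\gamma<2\alpha_O$. Individual subleading terms can have poles in $\gamma$. These cancel because $\mathcal L$ is entire, leaving at most powers of $L$. This establishes (3.2).

### Gaussian limit

For real $\gamma<\alpha_*$, let $Z(P)=e^{Lh_\gamma}e^{-2\pi\gamma P}\Pi(P)$. Since $h_{\gamma+i\kappa}=h_\gamma+i\kappa(Q-2\gamma)+\kappa^2$, Fourier inversion of (3.2) gives

$$Z(P)\simeq\int d\kappa\;e^{i\kappa[2\pi P-(Q-2\gamma)L]-L\kappa^2}\,\mathcal G_{\gamma+i\kappa}\simeq\sqrt{\frac\pi L}\,e^{-\xi^2}\,\mathcal G_\gamma,\qquad \xi=\frac{2\pi P-(Q-2\gamma)L}{2\sqrt L}.\tag{3.6}$$

In particular $\mathcal G_\gamma$ is positive. For any $m>0$ we obtain

$$\int dP\,\mathrm{Tr}\,Z(P)^m\simeq\frac1{\sqrt m}\Big(\frac\pi L\Big)^{\frac{m-1}2}\,\mathrm{Tr}\,\mathcal G_\gamma^m.\tag{3.7}$$

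For $m\ge1$ this follows from (3.6) and its trace, because positive operators whose matrix elements and traces converge also converge in trace norm.

For $m<1$ we must exclude a large contribution from many small eigenvalues. For any positive operator $D$, Hölder's inequality gives

$$\int d\xi\,\mathrm{Tr}\big(\sqrt L\,Z\big)^m\le\Big[\int d\xi\,\cosh\xi\;\mathrm{Tr}\big(\sqrt L\,ZD\big)\Big]^m\Big[\int d\xi\,\mathrm{Tr}\,(D\cosh\xi)^{-\frac m{1-m}}\Big]^{1-m}.$$

Choose orthonormal bases of the $\mathcal V_R$ that depend smoothly on $R^2$. Take $D=e^{2\pi^2N/W}(1+R^2-\partial_R^2)^j$, where $N$ is the descendant level. For large $j$ the second bracket is finite.

The first bracket is linear in $\Pi$, so it is given by (3.2) at $\gamma\pm\frac1{2\sqrt L}$. It tends to a constant times $\mathrm{Tr}(\mathcal G_\gamma D)$. This trace is finite, because the kernel (3.3) is smooth and carries the Boltzmann weight $e^{-4\pi^2(R^2+N)/W}$. The bound is therefore uniform in $L$. Applying it with a slightly smaller $m$ shows that the tails vanish uniformly, which justifies (3.7).

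Now set $m=n$ and $\gamma=\gamma_n$. The condition $\gamma_n<\alpha_*$ is precisely $n<n_*$. Since $nh_{\gamma_n}=Q^2(1-1/n)$,

$$T_n\simeq\frac1{\sqrt n}\Big(\frac{\pi}{2L}\Big)^{\frac{n-1}2}\,e^{-Q^2(1-1/n)L}\;\mathrm{Tr}\,\mathcal G_{\gamma_n}^n.\tag{3.8}$$

This gives both growing terms of (1.2), with coefficients independent of $W$. The case $n=1$ follows by differentiating (3.2) at $\gamma=0$ and (3.7) at $m=1$, which log-convexity permits.

### The constant

The operator $\Phi_\mu$ has a free-field meaning. Consider Liouville theory with no bulk potential, and with a boundary potential only on the arc between the first two of three boundary exponentials $e^{a_j\phi}$. With $\Sigma=a_1+a_2+a_3$, the three-point function is [13]

$$\frac{\Gamma_b(\Sigma-Q)\,\Gamma_b(\Sigma-2a_1)\,\Gamma_b(\Sigma-2a_2)\,\Gamma_b(Q-\Sigma+2a_3)}{\Gamma_b(Q)\,\Gamma_b(Q-2a_1)\,\Gamma_b(Q-2a_2)\,\Gamma_b(2a_3)},$$

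up to a constant and an exponential of $\Sigma$. We continue it in the $a_j$, and also in $b$ when $c<25$.

At $a_1=\frac Q2+iR$, $a_2=\frac Q2-iR'$ and $a_3=\mu$, this is the coefficient in (3.3), up to phases of the states. The normalization also matches, since $\Phi_\mu\to1$ as $\mu\to0$. Hence $\mathcal H$ is the Hilbert space of a strip of width $W/2$ with the potential on one edge. The operator $\Phi_\mu$ is $e^{\mu\phi}$ on the other, free, edge.

For integer $m$, the trace of $m$ such insertions is a cylinder amplitude of circumference $2\pi m$. Let $\sigma=\sum_j\mu_j$. Charge conservation at the free edge fixes the closed-channel weight to be $(Q^2-\sigma^2)/4$. As $W\to\infty$ only the primary propagates, leaving a free-field disk correlator:

$$\mathrm{Tr}\prod_{j=1}^m e^{-2\pi K}\Phi_{\mu_j}\simeq U(\sigma)\;e^{\frac{(1+6\sigma^2)W}{24m}}\;m^{-\sum_jh_{\mu_j}}\prod_{j<l}\big|e^{2\pi ij/m}-e^{2\pi il/m}\big|^{-2\mu_j\mu_l}.\tag{3.9}$$

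Here $U$ is the bulk one-point function for the other edge. It is proportional to $\Gamma(\sigma/b)\Gamma(1+b\sigma)$ times an exponential of $\sigma$ [13]. We need only $U(Q)$. The diagonal of (3.3) at $\mu=Q$ is $\rho_0(R)/g$, so $U(Q)=1/g$.

For equal charges, the last two factors in (3.9) combine to $m^{-m\mu Q}$. By Stirling's formula, $U(m\mu)\,m^{-m\mu Q}$ meets the growth conditions of Carlson's theorem, so the continuation in $m$ is unambiguous. At $m=n$ and $\mu=Q/n$ we have $\sigma=Q$, and the exponential in (3.9) equals $Z_n$. Therefore

$$\lim_{W\to\infty}\frac{\mathrm{Tr}\,\mathcal G_{\gamma_n}^n}{Z_n}=g^{n-1}\,f(Q/n)^n\,n^{-Q^2}.$$

Inserting this in (3.8) gives (1.2) and (1.3).

Equation (3.9) also tests the order of limits. In a product of $m$ copies of (3.6), the $P$ integral imposes $\sum_j\kappa_j=0$. The $W$ dependence involves only $\sigma$, so it factors out of the $\kappa$ integrals. For these terms, taking $W\to\infty$ first gives the same answer.

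### Beyond the transition

For $n>n_*$ we have $\gamma_n>\alpha_*$, and we can send $\theta\to0$ inside (3.1).

If $h<\frac{c-1}{32}$, the discrete term at $2\alpha_O$ dominates. It grows as $e^{4\pi\alpha_OP}$, so the $P$ integral converges.

If $h>\frac{c-1}{32}$, the endpoint $p=0$ of (3.4) dominates. The kernel has a double zero there, which gives $e^{-LQ^2/4}L^{-3/2}$. The coefficient grows as $Pe^{\pi QP}$, so the integral again converges. Thus

$$\Delta S^{(n)}=\frac n{n-1}\times\begin{cases}h_{2\alpha_O}L+O(1),& h<\frac{c-1}{32},\\[3pt] \frac{c-1}{24}L+\frac32\log L+O(1),& h>\frac{c-1}{32}.\end{cases}\tag{3.10}$$

These slopes agree with the known integer-$n$ results [4,5] and join (1.2) continuously at $n_*$. For heavy operators the transition lies at $n=2$ for every $c$, rather than at the value $2/\sqrt{1+3/c}$ of [5].

### Checks

*Large central charge.* With $\psi_b=\Gamma_b'/\Gamma_b$, the von Neumann constant is

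$$s_1=Q\big[\psi_b(Q+2ik)+\psi_b(Q-2ik)\big]+Q^2+\frac12+\log\frac{\Gamma_b(Q)}{\Gamma_b(2Q)}.$$

Send $b\to0$ with $\omega=2bk\simeq\sqrt{24h/c-1}$ fixed. We use the shift relation $\Gamma_b(x+b)=\sqrt{2\pi}\,b^{bx-1/2}\,\Gamma_b(x)/\Gamma(bx)$ and its $b\to1/b$ partner. The first term becomes $b^{-2}\log(2b\sinh(\pi\omega)/\omega)$ and the last becomes $-b^{-2}(1+\log b)$. Hence

$$\Delta S\to\frac c6\log\frac{\sinh\pi\omega}{\omega\,\theta}.$$

This is the holographic result [3], including its constant.

*Two replicas at finite $c$.* For $h>\frac{c-1}{32}$ and $\gamma=Q/2$, the Fourier integral in (3.6) is odd in $P$ at leading order, because $f(Q/2)=0$. The range $P>0$ therefore carries half of the Parseval integral. Using (3.9) with $m=2$,

$$\frac{T_2}{Z_2}\simeq\int_0^\infty d\kappa\;\frac{\Gamma_b(2Q)}{\Gamma_b(Q)}\,\big|f(\tfrac Q2+i\kappa)\big|^2\Big(\frac{\theta^2}4\Big)^{\frac{Q^2}4+\kappa^2}.$$

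By (2.2), the coefficient equals $\rho_0(\kappa)\,C_0(\kappa,k,k)$. This is the known cross-channel expansion of the four-point vacuum block [6], at the correct cross-ratio $1-z\simeq\theta^2/4$.

### Correlation web

At $\gamma=0$, (3.6) says that $2\pi P$ is Gaussian with mean $QL$ and variance $2L$. The Cardy entropy $2\pi Q\langle P\rangle$ gives $\frac{c-1}6L$, and the spread of $P$ gives $\frac12\log L$. Descendants add only a constant, which is why $c-1$ replaces $c$. A double logarithm was previously found for the second Rényi entropy of irrational orbifolds [14].

For complementary regions in the light-cone regime, (1.1) gives

$$\Delta I^{(n)}=\Delta S_R^{(n)}\simeq\frac{c-1}{3n}L+\log\frac L\pi+2s_n,\qquad \Delta\mathcal E\simeq\frac{c-1}3L+\frac12\log\frac L\pi+s_{1/2}.$$

For finite gaps, [1] expresses all three measures through the Regge exponent of the orbifold block. Equation (3.8) shows that this exponent is $\frac{c-1}6(1-\frac1n)$ for $n<n_*$. It also shows that the coefficient is not constant, but scales as $L^{(1-n)/2}$. We have not independently justified the single-block approximation at finite gaps.

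## 4 A bound for general conformal field theories

We now drop the twist gap and let $L$ and $\bar L$ be large with any ratio. In terms of primaries,

$$\Psi\propto\sum_{i,j}C_{iOj}\;v_{P_iR_j}\otimes\bar v_{\bar P_i\bar R_j}.$$

Two operations can only increase a Rényi entropy of $\rho_A$. One deletes the blocks that are off-diagonal in $i$. The other averages the diagonal blocks over primaries of nearly equal weights.

After both, only the mean of $|C_{iOj}|^2$ appears, and it is given by (2.2). The result factorizes. Its holomorphic factor is $X_P$. Its antiholomorphic factor is the identity block at separation $2\bar\theta$, which tends to $e^{-2\pi\bar K}$. So **(1.2) and (3.10) are upper bounds in every unitary compact CFT with $c>1$**. This includes (1.4) at $n=1$.

For $n<1$ we can do better by using both $A$ and $B$. The idea is modelled on the modified cosmic brane prescription [15]. Let $\delta=P_i+\bar P_i-R_j-\bar R_j$, and split $\Psi=\Psi_-+\Psi_+$ into terms with $\delta\le0$ and $\delta>0$. The Schatten quasi-triangle inequality gives

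$$\mathrm{Tr}\,|\Psi|^{2n}\le2\,\mathrm{Tr}(\Psi_-\Psi_-^\dagger)^n+2\,\mathrm{Tr}(\Psi_+^\dagger\Psi_+)^n .$$

In the first term, delete the off-diagonal blocks. What remains is a sum of positive operators. We may therefore replace the restriction $\delta\le0$ by the larger weight $e^{-2\pi\beta\delta}$, for any $\beta\ge0$. After averaging, the trace is at most

$$\int dP\,\rho_0\,\mathrm{Tr}\Big[\int dR\,\rho_0C_0\,e^{-2\pi\beta(P-R)}\,vv^\dagger\Big]^n\;\times\;\int d\bar P\,\rho_0\,\mathrm{Tr}\Big[\int d\bar R\,\rho_0C_0\,e^{2\pi\beta(\bar R-\bar P)}\,\bar v\bar v^\dagger\Big]^n.$$

The first factor is (3.1) with $\gamma_n\to\gamma_n+\beta$ and $\Pi\to e^{\pi\beta R}\,\Pi\,e^{\pi\beta R}$. By (3.7), it scales as $L^{(1-n)/2}e^{-nLh_{\gamma_n+\beta}}$.

In the second factor the vertex operators are already close together. The bracket is the diagonal entry of the antiholomorphic $\mathcal L(-\beta)$, multiplied by $e^{-2\pi\beta\bar P}/\rho_0(\bar P)$. By (3.2), this factor scales as $e^{-n\bar Lh_{-\beta}}$.

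The weights do not move the large-$W$ saddle, because they cancel against $M_\gamma\simeq(2R)^{h_\gamma}e^{-2\pi\gamma R}$ at large $R=R'$. We have not evaluated the two $\epsilon$-independent amplitudes, and here rely on the commutation of limits stated in Section 1.1.

Choose $\beta=-(1-\lambda)\gamma_n$ with $0\le\lambda\le1$. The two exponents become $h_{\lambda\gamma_n}$ and $h_{(1-\lambda)\gamma_n}$. For $\Psi_+$, exchange $A$ with $B$, exchange the chiralities, and take $\beta=-\lambda\gamma_n$. This gives the same two exponents.

With $\nu=\frac1n-1$, we have $nh_{\lambda\gamma_n}=-(1-n)Q^2\lambda(1+\lambda\nu)$. Hence

$$\Delta S^{(n)}\le\frac{c-1}6\min_{0\le\lambda\le1}\Big[\lambda(1+\lambda\nu)L+(1-\lambda)\big(1+(1-\lambda)\nu\big)\bar L\Big]+O(\log L\bar L).\tag{4.1}$$

For $\bar L\ge(\frac2n-1)L$ the minimum is at $\lambda=1$, which reproduces the slope of (1.2). For $u=0$, $v\to\infty$ and $\bar\epsilon=\epsilon$, we have $L=\bar L=\log\frac t{2\epsilon}$. The minimum is then at $\lambda=\frac12$, which gives (1.4).

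For $n<1$, the slope in (1.4) is strictly below $\frac{c-1}{6n}$. So even the exact vacuum block cannot describe the symmetric quench at these indices.

## 5 Holographic negativity and backreaction

At large $c$, the entanglement wedge cross-section grows as $\Delta E_W\simeq\frac c6L$ in both regimes we have considered. For complementary regions our results give

$$\frac{\Delta\mathcal E}{\Delta E_W}\to2\quad\text{(light-cone regime)},\qquad \limsup\frac{\Delta\mathcal E}{\Delta E_W}\le\frac32\quad\text{(symmetric quench)}.$$

Ref. [1] obtained $5-\sqrt{10}\approx1.84$ for the symmetric quench. With the gaps closed, this is neither the value nor a lower bound. That number comes from applying the Virasoro double-twist rule with the seed central charge. With central charge $nc$, the same rule reproduces the large-$c$ limit of our light-cone slope, though not its finite-$c$ value.

The two regimes have a natural bulk reading. The momentum $\gamma_n$ measures the tension of the cosmic brane, which can pass on either side of the falling particle. In the light-cone regime one side is much shorter and carries all the tension. In the symmetric quench the two sides compete, and $\lambda$ is the fraction of the tension on one of them, as in [15]. This suggests that holographic theories saturate (4.1), but we have not derived a matching lower bound.

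## A How does the fusion kernel behave at large $P$?

The large-weight limit of the kernel was analysed in [6]. We derive the form needed here. Define

$$U_j=i\,(k-R',\;-k-R',\;k+R,\;k-R),\qquad u_j=U_1-U_j=(0,\;2ik,\;-iR-iR',\;iR-iR').$$

For external momenta $(k,k,R,R')$, the Ponsot–Teschner kernel [12,11] is, after a shift of the integration variable,

$$\mathbb F_{pP}=\frac{\Gamma_b(Q\pm2iP)}{\Gamma_b(\pm2ip)}\prod_{j=1}^4\frac{\Gamma_b(\frac Q2\pm ip+u_j)}{\Gamma_b(\frac Q2\pm iP+U_j)}\int\frac{dw}i\,\frac{S_b(\frac Q2-w\pm ip)\prod_jS_b(w-u_j)}{S_b(\frac Q2+w-U_1\pm iP)}.\tag{A.1}$$

The contour runs upward with $0<\mathrm{Re}\,w<\mathrm{Re}\,\alpha_O$. From (2.2),

$$\sqrt{C_0(P,R,k)\,C_0(P,R',k)}=\frac{\mathcal N}{\sqrt2}\,\frac{\prod_j\Gamma_b(\frac Q2\pm iP\pm U_j)^{1/2}}{\Gamma_b(Q\pm2iP)},$$

$$\mathcal N=\frac{\Gamma_b(2Q)}{\Gamma_b(Q)^3\,\Gamma_b(Q\pm2ik)\,|\Gamma_b(Q+2iR)\Gamma_b(Q+2iR')|}.$$

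In the product with (A.1), all dependence on $P$ sits in

$$J_P(w)=\frac{\prod_jS_b(\frac Q2-U_j\pm iP)^{1/2}}{S_b(\frac Q2+w-U_1\pm iP)}.$$

At large $P$ we have $S_b(\frac Q2+x\pm iP)=e^{2\pi xP}(1+\dots)$, with corrections in powers of $e^{-2\pi bP}$ and $e^{-2\pi P/b}$. Since $\sum_jU_j=2U_1$, it follows that $J_P(w)=e^{-2\pi wP}(1+\dots)$.

We therefore move the contour to the right. The poles of $J_P$ lie at $|\mathrm{Im}\,w|\simeq P$. That region can only give exponentially smaller terms with phases $e^{\mp i\pi P^2}$. Their Laplace transforms are entire, so they add no poles in Section 3.

The leading poles are at $w=Q-\alpha$ and $w=\alpha$, where $\alpha=Q/2-ip$. Near zero, $S_b(x)\simeq1/(2\pi x)$, so each pole contributes the rest of the integrand with unit weight. At $w=Q-\alpha$ we use

$$\Gamma_b(\alpha+u)\,\Gamma_b(Q-\alpha+u)\,S_b(Q-\alpha-u)=\Gamma_b(Q-\alpha\pm u),\qquad \frac{S_b(2\alpha-Q)}{\Gamma_b(\pm2ip)}=\frac1{\Gamma_b(Q-2\alpha)\,\Gamma_b(2Q-2\alpha)}.$$

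Multiplying by $\rho_0(P)\simeq\sqrt2\,e^{2\pi QP}$ gives (3.5), with

$$M_\alpha=\mathcal N\;\frac{\Gamma_b(Q-\alpha)^2\,\Gamma_b(Q-\alpha\pm2ik)\,\Gamma_b(Q-\alpha\pm iR\pm iR')}{\Gamma_b(Q-2\alpha)\,\Gamma_b(2Q-2\alpha)}.\tag{A.2}$$

As a check, $M_0=1$ at $R=R'$. This is required, because $\int dP\,\rho_0C_0\,v^\dagger v$ is exactly the identity block.
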